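\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.2cm,top=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,enumerate,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathscr O}}
\def\A{{\mathscr A}}
\def\V{{\mathscr V}}
\def\DD{{\mathfrak D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

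\title{On moving curves out of subvarieties with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp bound for the numerical dimension of a pseudoeffective $\RR$-divisor in terms of its restriction to a subvariety with nef normal bundle, extending theorems of Ottem and Lau. We then prove Hartshorne's conjecture that a multiple of a curve with ample normal bundle moves in a covering family, for all sections of fibrations and for all curves on which the ambient tangent bundle is ample. We also show that the conjecture fails for curves in complex manifolds, even for sections.
\end{abstract}

\maketitle
\thispagestyle{empty}

The normal bundle of a subvariety describes the ways in which it can move to first order, and one expects a subvariety with ample normal bundle to behave as if it moved freely. Hartshorne \cite{Har70} conjectured that some multiple of it does move, in a family covering the ambient variety. This is false in dimension at least two \cite{FL82}, but it has remained open for curves. Numerical consequences of the conjecture are known. Ottem \cite{Ott16} proved that a pseudoeffective divisor $D$ has numerical dimension $\nu(D)=0$ if it is numerically trivial on a subvariety $Y$ with ample normal bundle. Lau \cite{Lau18} extended this to the inequality $\nu(D)\le\nu(D|_Y)$, valid whenever $D|_Y$ is not big, and also allowed singularities.

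We strengthen Ottem's theorem in two directions. The first is to weaken the hypothesis on the normal bundle. All varieties in this paper are defined over $\CC$.

\begin{theorem}\label{numerical}
Let $X$ be a smooth projective variety and let $Y$ be a smooth subvariety of dimension $>0$. Suppose that the normal bundle of $Y$ is nef and contains an ample subbundle (possibly zero) of corank $q$. If $D$ is a pseudoeffective $\RR$-divisor such that $D|_Y$ is not big, then
$$\nu(D)\le \nu(D|_Y)+q.$$
In particular, if $D|_Y\equiv0$, then $\nu(D)\le q$.
\end{theorem}

The bound is sharp for every $q$. For $q=0$ we recover the theorem of Ottem and the smooth case of the theorem of Lau.

The second direction is our main result. Under an additional hypothesis on the embedding, it replaces the numerical conclusion by actual deformations.

\begin{theorem}\label{moving}
Let $X$ be a smooth projective variety and let $Y\subsetneq X$ be a smooth subvariety of dimension $>0$ with ample normal bundle. Assume that either
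\begin{enumerate}[(a)]
\item $Y$ is a retract of its formal neighbourhood, e.g., $Y$ is a section of a morphism $X\to Y$; or
\item $T_X|_Y$ is ample.
\end{enumerate}
Then for each $l\ge1$ there is an irreducible family of effective $1$-cycles on $X$ such that $l$ general points of $X$ lie on an integral member, and every member is joined by a rational curve in the family to a member supported on $Y$.

In particular, if $Y$ is a curve, then some multiple of $Y$ deforms in a family covering $X$.
\end{theorem}

Every divisor which is numerically trivial on $Y$ has degree zero on these curves. For a curve $C$ with ample normal bundle, \cite[Theorem 2]{Ott16} shows that $C$ is numerically a combination of movable curves, provided that it meets every divisor. Under (a) or (b) this proviso is unnecessary, and a multiple of $C$ is rationally equivalent to a single movable curve. No relation between the genus of $C$ and the degree of its normal bundle is required, so $C$ itself may be rigid.

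The closest earlier result is that of Campana and Flenner \cite{CF90}, who treated the zero section of an ample vector bundle on a curve. One cannot pass from that case to an arbitrary section by a local argument, as the next theorem shows.

\begin{theorem}\label{analytic}
Let $C$ be a smooth projective curve of genus at least $3$. There is a non-compact complex threefold $X$ with a holomorphic submersion $X\to C$, and a section with ample normal bundle which is the only compact irreducible curve in $X$. In particular, no multiple of the section moves.
\end{theorem}

The proof of Theorem \ref{moving} uses the jet bundles of Green and Griffiths \cite{GG80}. The idea of producing a ruled surface from weighted jets along a curve is due to Dong, Gao, Guo, Sun, Wu and Xie \cite{DGG26}, who used it to prove the Miyaoka--Mori criterion without reduction modulo $p$ (see also \cite{CT26}). We prove the relative form of their construction that we need. The additional point is that the tangent direction of the surface can be prescribed, by shrinking the formal neighbourhood until only one positive direction is left. This is what gives covering families.

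We do not settle Hartshorne's conjecture for an arbitrary curve in a projective variety. The curves we construct lie on ruled surfaces, so the method does not reach varieties which are not uniruled.

\section{Curves and their neighbourhoods}

We write $N_Y$ for the normal bundle of $Y$ in $X$, and $\PP(E)$ for the bundle of hyperplanes in a vector bundle $E$. A vector bundle and its total space are denoted by the same letter. A \emph{cover} of a smooth projective curve is a finite morphism to it from a smooth irreducible projective curve.

The conjecture discussed above is the following.

\begin{conj}[Hartshorne \cite{Har70}]
If $Y\subset X$ is a smooth subvariety with ample normal bundle, then for some $m>0$ the cycle $mY$ belongs to an irreducible family of effective cycles covering $X$.
\end{conj}

For curves it is known when $X$ is a surface or the genus is at most one; see \cite[\S1]{Ott16}. The counterexample of Fulton and Lazarsfeld \cite{FL82} is the zero section of a vector bundle on $\PP^2$. It satisfies (a), so in Theorem \ref{moving} one cannot in general move $Y$ itself when $\dim Y\ge2$.

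\subsection{Vector bundles on curves}
Let $C$ be a smooth projective curve. We use the following facts from \cite{Har71} and \cite[Chapter 6]{Laz04}. A bundle on $C$ is ample if and only if all its non-zero quotient bundles have positive degree. A bundle of positive degree acquires a line subbundle of positive degree on some cover, since its dual is not nef.

We call a bundle \emph{flat} if it is semistable of degree $0$ (or is zero). Flatness is preserved by extensions and by pullback to covers, and a flat bundle receives no non-zero map from a line bundle of positive degree. By the Harder--Narasimhan filtration, a nef bundle $E$ has a largest ample subbundle, and the quotient by it is flat.

\begin{lemma}\label{shrink}
Let $F\subset E$ be a subbundle and let $F'\subset F$ be a subsheaf of the same rank. Then there is a subsheaf $E'\subset E$ with $E'\cap F=F'$ and $E'/F'=E/F$.
\end{lemma}

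\begin{proof}
As $F/F'$ is torsion, the map $\Ext^1(E/F,F')\to\Ext^1(E/F,F)$ is surjective. Take for $E'$ the extension given by a preimage of the class of $E$.
\end{proof}

The next lemma is a version of the main result of \cite{CF90}.

\begin{lemma}\label{sections}
Let $E$ be an ample bundle on $C$ and let $l\ge1$. There is a cover $\rho:B\to C$ and a point $p\in B$ such that
$$H^0(B,\rho^*E(-p))\to\bigoplus_{i=1}^l(\rho^*E)_{b_i}$$
is surjective for general $b_1,\dots,b_l\in B$.
\end{lemma}

\begin{proof}
Suppose first that $E$ is a line bundle, and fix $c\in C$. For $m$ large, $E^m$ has sections vanishing at $c$ to orders exactly $1,\dots,l$. On a suitable cover they have $m$-th roots. These vanish to distinct positive orders at any point $p$ above $c$, so they give $l$ independent sections of $\rho^*E(-p)$, as required. The same then holds on every further cover.

It therefore suffices to show that on some cover $E$ is generically spanned by line subsheaves of positive degree. Let $F$ be the subbundle which they generically span, and replace $C$ by a cover on which $a=\rk F$ is as large as possible. By the first paragraph, we may assume that $F$ contains $\O^{a}$. Suppose that $F\ne E$. Lemma \ref{shrink} gives a subsheaf $E'\subset E$ with $E'\cap F=\O^a$ and $\deg E'=\deg E/F>0$. On some cover, $E'$ has a line subbundle of positive degree. It does not lie in $\O^a$, hence not in $F$, and this contradicts the maximality of $a$.
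\end{proof}

\subsection{Disc bundles}

\begin{definition}
A \emph{disc bundle} of rank $r$ on $C$ is a formal scheme $\DD\to C$ with a section, which Zariski locally on $C$ is isomorphic to the completion of $C\times\mathbb A^r$ along $C\times0$. We write $N_\DD$ for the normal bundle of the section.
\end{definition}

Disc bundles can be pulled back to covers. A morphism $F:\DD\to X$ restricts to a map $f:C\to X$ on the section, and its derivative along the fibres is a map $dF:N_\DD\to f^*T_X$.

\begin{lemma}\label{dilate}
Let $\DD$ be a disc bundle and let $N'\subset N_\DD$ be a subsheaf of the same rank. Then there is a morphism of disc bundles $\DD'\to\DD$ whose derivative identifies $N_{\DD'}$ with $N'$.
\end{lemma}

\begin{proof}
By induction we may assume that $N_\DD/N'$ has length one, with support $c$. On a neighbourhood $U$ of $c$, choose an equation $z$ for $c$ and fibre coordinates $x_1,\dots,x_r$ such that $N'$ is generated by $z\partial_{x_1},\partial_{x_2},\dots,\partial_{x_r}$. Map the trivial disc bundle on $U$ to $\DD|_U$ by $x_1=zx_1'$ and $x_i=x_i'$ for $i>1$. This is an isomorphism over $U-c$, and gluing to $\DD|_{C-c}$ gives $\DD'$.
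\end{proof}

\subsection{Examples}\label{examples}
(i) Let $\widehat X$ be the completion of $X$ along $Y$ and let $\widehat X\to Y$ be a retraction. For a smooth curve $C\subset Y$, the fibre product $\DD=\widehat X\times_YC$ is a disc bundle mapping to $X$, with $N_\DD=N_Y|_C$.

(ii) For any smooth curve $C\subset X$, the completion of $C\times X$ along the graph of the inclusion is a disc bundle mapping to $X$, with $N_\DD=T_X|_C$.

(iii) Condition (a) holds if there is a morphism $X\to Z$ whose restriction to $Y$ is \'etale, since $\widehat X\to Z$ then lifts to $Y$. It also holds if there is a foliation $\mathscr F$, regular along $Y$, with $T_X|_Y=T_Y\oplus\mathscr F|_Y$: one projects along the leaves.

(iv) On a curve of genus $g\ge2$, a general stable bundle of slope in $(0,g-1]$ is ample and has no sections. A section of a fibration with such a normal bundle is infinitesimally rigid, but Theorem \ref{moving} applies to it.

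\section{Proof of Theorem \ref{numerical}}

We use Nakayama's numerical dimension \cite{Nak04}, as in \cite{Ott16,Lau18}. Thus $\nu(D)$ is the largest integer $k\ge0$ such that
$$\limsup_{m\to\infty}\ m^{-k}\,h^0(X,\floor{mD}+A)>0$$
for some ample divisor $A$. Such a $k$ exists exactly when $D$ is pseudoeffective. As in \cite{Ott16}, we filter sections by their order of vanishing along $Y$.

Let $N^+\subset N_Y$ be the given ample subbundle, of rank $a$. The quotient $Q=N_Y/N^+$ is nef of rank $q$. Put $E_{ij}=\Sym^iN^+\otimes\Sym^jQ$. Fix a very ample divisor $H$ on $Y$ and $\epsilon>0$ such that $\O(1)-\epsilon H$ is nef on $\PP(N^+)$.

\begin{lemma}\label{regular}
There is an integer $b>0$ such that $E_{ij}\otimes\O_Y((b-\floor{\epsilon i})H)$ is globally generated for all $i,j\ge0$.
\end{lemma}

\begin{proof}
Let $P=\PP(N^+)\times_Y\PP(Q)$, omitting a factor if its bundle is zero. Then
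$$\O(i,j)+(b'-\floor{\epsilon i})H-K_P=\big(\O(i+a,j+q)-\floor{\epsilon i}H\big)+\big(b'H-K_Y-\det N_Y\big).$$
The first term on the right is nef and relatively ample. For $b'\ge b_0$, with $b_0>0$ independent of $i$ and $j$, the second is the pullback of an ample class, and the sum is ample. By Kodaira vanishing, $E_{ij}((b'-\floor{\epsilon i})H)$ then has no higher cohomology. By Castelnuovo--Mumford regularity we may take $b=b_0+\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numerical}]
Let $A$ be ample on $X$ and put $L_m=\O_X(\floor{mD}+A)|_Y$. Choose an $\RR$-divisor $D_Y$ in the class of $D|_Y$. The numerical classes of $\floor{mD_Y}-L_m$ are bounded. By Kodaira vanishing and regularity again, there is $b_1>0$ such that $\floor{mD_Y}+b_1H-L_m$ has a non-zero section for all $m$.

The dual of a globally generated bundle embeds in a trivial bundle of the same rank. Hence Lemma \ref{regular} gives
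\begin{equation}\label{piece}
h^0(Y,E_{ij}^*\otimes L_m)\le\rk E_{ij}\cdot h^0\big(Y,\floor{mD_Y}+(b+b_1-\floor{\epsilon i})H\big).
\end{equation}
Since $D_Y$ is not big, the right-hand side vanishes when $\floor{\epsilon i}>b+b_1$. So only a bounded set of $i$, independent of $m$, contributes.

The multiplicity of an effective divisor at a point is at most its degree in a projective embedding. A non-zero section of $\floor{mD}+A$ therefore vanishes along $Y$ to order at most $cm$, for a constant $c$ and all $m\ge1$. Moreover, $I_Y^k/I_Y^{k+1}=\Sym^kN_Y^*$ is filtered by the $E_{ij}^*$ with $i+j=k$. Since $\sum_{j\le cm}\rk\Sym^jQ=O(m^q)$, we obtain from \eqref{piece}
$$h^0(X,\floor{mD}+A)\le\sum_{i+j\le cm}h^0(Y,E_{ij}^*\otimes L_m)\le c'm^q\,h^0\big(Y,\floor{mD_Y}+(b+b_1)H\big),$$
with $c'$ independent of $m$. This proves the theorem.
\end{proof}

\begin{remark}
Let $X_0$ be the projective completion of an ample bundle on $Y$, and embed $Y$ in $X=X_0\times\PP^q$ using the zero section and a point. Let $D$ be the sum of the pullbacks of a pseudoeffective, non-big divisor on $Y$ and of a hyperplane in $\PP^q$. The K\"unneth formula shows that equality holds in Theorem \ref{numerical}.
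\end{remark}

\section{Proof of Theorem \ref{moving}}

\subsection{Weighted jets}
For a line bundle $L$ on a curve $B$, let
$$L_{(k)}=\Spec_B\big(\O_B\oplus L^{-1}\oplus\dots\oplus L^{-k}\big)$$
be the $k$-th infinitesimal neighbourhood of the zero section. Put $h_k=1+\frac12+\dots+\frac1k$. The following lemma is the jet argument of \cite{DGG26}, for an arbitrary disc bundle. The intersection numbers in its proof go back to \cite{GG80}.

\begin{lemma}\label{jets}
Let $\DD$ be a disc bundle of rank $r$ on $C$, let $k\ge1$, and let
$$\sigma<\frac{h_k\deg N_\DD}{rk}.$$
Then there are a cover $\rho:B\to C$, a line bundle $L$ on $B$ with $\deg L>\sigma\deg\rho$, and a morphism $\phi:L_{(k)}\to\DD$ over $C$ which does not factor through the section.
\end{lemma}

\begin{proof}
Let $J=\Spec_C\A$ be the scheme of $k$-jets of arcs in the fibres of $\DD$, based on the section. In local fibre coordinates such a jet is given by
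$$x_i=x_{i1}t+\dots+x_{ik}t^k,\qquad i=1,\dots,r.$$
So locally $\A=\O_C[x_{ij}]$. Rescaling $t$ gives a grading $\A=\bigoplus\A_m$ in which $x_{ij}$ has weight $j$. Under a change of coordinates, $(x_{1j},\dots,x_{rj})$ transforms as a frame of $N_\DD^*$, up to products of at least two variables. Filtering by powers of the ideal $(x_{ij})$, we see that $\A_m$ has the same rank and degree as
$$\bigoplus_{l_1+2l_2+\dots+kl_k=m}\Sym^{l_1}N_\DD^*\otimes\dots\otimes\Sym^{l_k}N_\DD^*.$$
Hence
$$\sum_m\rk\A_m\,y^m=\prod_{j=1}^k(1-y^j)^{-r},\qquad
\sum_m\deg\A_m\,y^m=-\deg N_\DD\sum_{i=1}^k\frac{y^i}{1-y^i}\prod_{j=1}^k(1-y^j)^{-r}.$$
In both series the unique pole of highest order is $y=1$. It follows that
$$\rk\A_m=\frac{m^{rk-1}}{(rk-1)!\,(k!)^r}+O(m^{rk-2}),\qquad
\deg\A_m=-\frac{h_k\deg N_\DD\cdot m^{rk}}{(rk)!\,(k!)^r}+O(m^{rk-1}).$$

The variety $P=\Proj_C\A$ is a bundle of weighted projective spaces, of dimension $rk$. For $m$ large and divisible, $\O_P(m)$ is a relatively ample line bundle with direct image $\A_m$ and no higher direct images. Let $\zeta=\frac1mc_1(\O_P(m))$ and let $\Phi$ be the class of a fibre. By Riemann--Roch, $\zeta^{rk-1}\cdot\Phi=(k!)^{-r}$ and $\zeta^{rk}=-(k!)^{-r}h_k\deg N_\DD$. Thus
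$$(\zeta+\sigma\Phi)^{rk}=\frac{rk\sigma-h_k\deg N_\DD}{(k!)^r}<0.$$
By Kleiman's theorem, $\zeta+\sigma\Phi$ is not nef. So there is a map $B\to P$ from a smooth projective curve on which it has negative degree. As $\zeta$ is ample on the fibres, the induced map $\rho:B\to C$ is a cover.

After replacing $B$ by a cover, we can lift its generic point to a non-zero point of $J$, that is, to an $\O_C$-algebra map $\gamma:\A\to\CC(B)$. For $b\in B$ put
$$w(b)=\min_{i,j}\ \frac1j\operatorname{ord}_b\gamma(x_{ij}),$$
using coordinates near $\rho(b)$. This is the largest number such that $\gamma(\A_m)$ vanishes to order at least $mw(b)$ at $b$ for all $m$, so it does not depend on the coordinates. It is zero for all but finitely many $b$. After a further cover all $w(b)$ are integers, and we set $L=\O_B(\sum w(b)\,b)$.

For $m$ divisible, $\gamma(\A_m)$ generates $L^{-m}$. Hence $\zeta\cdot B=-\deg L$, and $\deg L>\sigma\deg\rho$. Finally, $\gamma(x_{ij})$ is a regular local section of $L^{-j}$, so the formulas $x_i\mapsto\sum_j\gamma(x_{ij})$ glue to the required morphism $\phi$.
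\end{proof}

\subsection{Ruled surfaces with a given tangent direction}
Since $h_k\to\infty$, the ratio $k\deg L/\deg\rho$ in Lemma \ref{jets} can be made arbitrarily large when $\deg N_\DD>0$. In a projective variety this forces the jet to extend to a surface.

\begin{proposition}\label{surface}
Let $\DD$ be a disc bundle on $C$ and let $F:\DD\to X$ be a morphism to a smooth projective variety, restricting to $f:C\to X$. Suppose that $A\subset N_\DD$ is a line subbundle of positive degree with flat quotient. Then there are a cover $\rho:B\to C$, a line bundle $L$ of positive degree on $B$, an integer $j\ge1$ and a rational map $\psi:L\dashrightarrow X$ such that
\begin{enumerate}[(i)]
\item $\psi$ is defined along the zero section, and restricts there to $f\circ\rho$;
\item for general $b\in B$ with image $c\in C$, the restriction of $\psi$ to the line $L_b$ is given in local coordinates by
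$$t\mapsto f(c)+dF(v)\,t^j+O(t^{j+1}),\qquad\text{for some }0\ne v\in A_c.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\subset\PP^M$ be cut out by forms of degree at most $\delta$, and put $H=f^*\O(1)$. On $\DD$, consider the $\mathbb G_m$-torsor of isomorphisms from $F^*\O(1)$ to the pullback of $H$. The identity is a section of it over $C$, and we let $\widetilde\DD$ be the completion along this section. It is a disc bundle, with an exact sequence
\begin{equation}\label{cone}
0\to\O_C\to N_{\widetilde\DD}\to N_\DD\to0.
\end{equation}
On $\widetilde\DD$, the homogeneous coordinates of $\PP^M$ become sections of the pullback of $H$.

We have $\deg N_{\widetilde\DD}=\deg A>0$. So for $k$ large, Lemma \ref{jets} applies to $\widetilde\DD$ with $\sigma=\delta\deg H/k$. We obtain $\phi:L_{(k)}\to\widetilde\DD$ with
\begin{equation}\label{large}
k\deg L>\delta\deg\rho^*H\ge0.
\end{equation}
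Pulling back the coordinates by $\phi$ gives
$$P_i\in\bigoplus_{s=0}^kH^0(B,\rho^*H\otimes L^{-s}),\qquad i=0,\dots,M.$$
We regard the $P_i$ as sections of the pullback of $H$ to the total space $L$, polynomial on the fibres. They have no common zero on the zero section.

Let $G$ be a form of degree $d\le\delta$ vanishing on $X$. Then $G(P_0,\dots,P_M)$ has components in the spaces $H^0(B,\rho^*H^d\otimes L^{-s})$. Those with $s\le k$ vanish because $G$ vanishes on $\widetilde\DD$. Those with $s>k$ vanish because, by \eqref{large}, the line bundle has negative degree. Hence $\psi=(P_0:\dots:P_M)$ maps to $X$. It agrees on $L_{(k)}$ with the composite $L_{(k)}\to\widetilde\DD\to\DD\to X$, which gives (i).

Let $j\le k$ be the lowest order in which $\phi$ has a non-zero term. That term is a non-zero map $L^j\to\rho^*N_{\widetilde\DD}$. Since $\deg L>0$, its image in $\rho^*N_\DD$ is non-zero by \eqref{cone}, and its image in the flat bundle $\rho^*(N_\DD/A)$ is zero. This gives (ii).
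\end{proof}

\subsection{Covering families}
By a \emph{pencil} we mean a morphism from $\PP^1$ to the Chow variety of effective $1$-cycles on $X$, which sends $0$ to a cycle supported on $Y$ and $1$ to an integral curve $\Gamma$ (see \cite[Chapter I]{Kol96} for Chow varieties). Pencils are parametrized by countably many irreducible varieties $T$. Fix $l\ge1$, and let $V_T\subset X^l$ be the closure of the union of the sets $\Gamma^l$ over the pencils in $T$.

\begin{lemma}\label{pencils}
Let $L$ be a line bundle of positive degree on a smooth projective curve $B$. Let $\psi:L\dashrightarrow X$ be defined along the zero section $Z$, with $\psi(Z)\subset Y$, and suppose that the closure $\Sigma$ of its image is a surface. Then $\Sigma^l\subset V_T$ for some $T$.
\end{lemma}

\begin{proof}
Resolve $\psi$ on the projective completion of $L$ by blowing up points away from $Z$. This gives a generically finite morphism $S\to\Sigma$. We have $H^0(S,mZ)=\bigoplus_{s=0}^mH^0(B,L^s)$. For $m$ large, $|mZ|$ is therefore base point free, has dimension at least $l$, and defines a birational morphism.

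A general member $W$ of $|mZ|$ is integral by Bertini's theorem. It maps birationally onto its image, since $|mZ|$ separates the points of a general fibre of $S\to\Sigma$. Pushing forward the line in $|mZ|$ through $mZ$ and $W$ thus gives a pencil. Such curves $W$ pass through $l$ general points of $S$. So a dense open subset of $\Sigma^l$ is covered by the countably many $V_T$, and one of them contains $\Sigma^l$.
\end{proof}

We prove a statement which is slightly more general than Theorem \ref{moving}, and involves the same number $q$ as Theorem \ref{numerical}.

\begin{proposition}\label{general}
Let $Y$ be a smooth subvariety of dimension $>0$ in a smooth projective variety $X$ of dimension $n$. Suppose that $N_Y$ is nef and has a non-zero ample subbundle $N^+$ of corank $q$, and that (a) or (b) holds. Then $\dim V_T\ge l(n-q)$ for some $T$.
\end{proposition}

\begin{proof}
Suppose that $\dim V_T<l(n-q)$ for all $T$. The normal bundle of $Y^l$ in $X^l$ has total space $(N_Y)^l$. Let $K_T\subset(N_Y)^l$ be the normal cone of $V_T\cap Y^l$ in $V_T$. Then
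$$\dim K_T\le\dim V_T<l(n-q)=\dim\,(N^+)^l.$$
Hence a very general point of $(N^+)^l$ lies in no $K_T$. Let $(y_1,\dots,y_l)\in Y^l$ be the image of such a point, and choose a smooth irreducible curve $C\subset Y$ through the $y_i$.

Let $\DD$ be the disc bundle on $C$ given by \S\ref{examples}(i) in case (a), and by \S\ref{examples}(ii) in case (b). In both cases $N_\DD$ is nef. Let $E$ be its largest ample subbundle, so that $N_\DD/E$ is flat. The image of $E$ in $N_Y|_C$ contains $N^+|_C$. Therefore no $K_T$ contains the image of $E^l\to(N_Y)^l$.

Now replace $C$ by the cover given by Lemma \ref{sections}, and pull back $\DD$ and $E$. The evaluation map $H^0(C,E(-p))\times C^l\to E^l$ is dominant. Take a very general $v\in H^0(C,E(-p))$ and let $\bar v:C\to N_Y$ be the induced map. Then $\bar v$ is not identically zero, and
\begin{equation}\label{avoid}
\bar v(C)^l\not\subset K_T\qquad\text{for all }T.
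\end{equation}

We next make $v$ the only positive direction. Choose sections $v_2,\dots,v_a$ of $E$ which together with $v$ form a basis at the generic point, and put
$$A=\O_C(p)\,v,\qquad E'=A\oplus\O_Cv_2\oplus\dots\oplus\O_Cv_a\subset E.$$
Lemma \ref{shrink} gives $N'\subset N_\DD$ with $N'\cap E=E'$ and $N'/E'=N_\DD/E$. The quotient $N'/A$ is an extension of $N_\DD/E$ by a trivial bundle, so it is flat. By Lemma \ref{dilate}, $N'$ is the normal bundle of a disc bundle $\DD'\to\DD$. Apply Proposition \ref{surface} to $\DD'\to X$ and $A$, obtaining $\psi:L\dashrightarrow X$.

The map $\psi$ sends the zero section onto a curve in $Y$. Since $\bar v\neq0$, it does not send a general fibre into $Y$. So the closure $\Sigma$ of its image is a surface, and $\Sigma^l\subset V_T$ for some $T$ by Lemma \ref{pencils}.

Let $c_1,\dots,c_l\in C$ be general. After rescaling the parameters, Proposition \ref{surface}(ii) gives arcs $\gamma_i(t)$ in $\Sigma$, starting on $Y$, whose leading terms normal to $Y$ are $\bar v(c_i)t^j$. Thus $\gamma=(\gamma_1,\dots,\gamma_l)$ is an arc in $V_T$. Suppose that a local function vanishes on $V_T$, and vanishes to order $d$ along $Y^l$. The coefficient of $t^{dj}$ in its restriction to $\gamma$ is zero, and it is also the value of its initial form at $(\bar v(c_1),\dots,\bar v(c_l))$. These initial forms define $K_T$. Hence $\bar v(C)^l\subset K_T$, contradicting \eqref{avoid}.
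\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
By Proposition \ref{general} with $q=0$, we have $V_T=X^l$ for some $T$. The union of the sets $\Gamma^l$ is constructible, so it contains a dense open subset of $X^l$. The family of cycles parametrized by $T\times\PP^1$ therefore has the required properties. If $Y$ is a curve, the members over $T\times0$ have constant degree, so they all equal the same multiple of $Y$.
\end{proof}

Applying the theorem in a Hilbert scheme gives further cases of Hartshorne's conjecture, in which $Y$ is a ramified multisection or has higher dimension.

\begin{corollary}
Let $\pi:X\to C$ be a morphism from a smooth projective variety onto a smooth curve, and let $Y\subsetneq X$ be a smooth subvariety dominating $C$. Suppose that $H^1(Y_c,N_Y|_{Y_c})=0$ for all $c\in C$, and that $\pi_*N_Y$ is ample and generates $N_Y$ at the generic point. Then some multiple of $Y$ deforms in a family covering $X$.
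\end{corollary}

\begin{proof}
The subvariety $Y$ defines a section of the relative Hilbert scheme of $X$ over $C$. The fibres $Y_c\subset X_c$ are local complete intersections. By the vanishing hypothesis, the Hilbert scheme is smooth over $C$ along the section, and the normal bundle of the section is $\pi_*N_Y$ \cite[\S I.2]{Kol96}. By the last hypothesis, the universal family over the component containing the section dominates $X$. Apply Theorem \ref{moving} to a resolution of this component which is an isomorphism near the section. Pulling the resulting $1$-cycles back to the universal family and pushing them forward to $X$ gives the required family.
\end{proof}

\section{Proof of Theorem \ref{analytic}}

Let $C$ have genus $g\ge3$, and let $L$ and $M$ be line bundles on $C$ of degrees $2$ and $-1$. Let $\pi:U\to C$ be the total space of $L$, viewed as a complex surface, and let $I$ be the ideal sheaf of the zero section. The complements $U_0$ and $U_1$ of two distinct fibres form a Stein cover of $U$. Consider the Fr\'echet space of holomorphic sections
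$$\V=H^0(U_0\cap U_1,I\otimes\pi^*M).$$
For $\xi\in\V$, let $X_\xi\to U$ be the torsor under $\pi^*M$ obtained by gluing the trivial torsors on $U_0$ and $U_1$ by translation by $\xi$. Over the zero section of $U$ it is the line bundle $M$. The zero section of $M$ is thus a section of the submersion $X_\xi\to C$, which we also denote by $C$. We show that $X_\xi$ has the required properties for $\xi$ outside a meagre subset of $\V$.

\begin{lemma}\label{amplenormal}
The normal bundle $N$ of $C$ in $X_\xi$ is ample for $\xi$ outside a nowhere dense subset of $\V$.
\end{lemma}

\begin{proof}
There is an extension $0\to M\to N\to L\to0$, whose class $\xi_1\in H^1(C,M\otimes L^{-1})$ is given by the linear term of $\xi$. The map $\xi\mapsto\xi_1$ is continuous, linear and surjective.

As $\deg N=1$, the bundle $N$ is ample unless it has a line subbundle of positive degree. In that case $L(-c)\subset L$ lifts to $N$ for some $c\in C$, so $\xi_1$ lies in the kernel of
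$$H^1(C,M\otimes L^{-1})\to H^1(C,M\otimes L^{-1}(c)).$$
These kernels sweep out a closed cone of dimension at most $2$ in a space of dimension $g+2$.
\end{proof}

For a compact irreducible curve $\Gamma\subset U$ with normalization $f:\widetilde\Gamma\to U$, let
$$r_\Gamma:\V\to H^1(\widetilde\Gamma,f^*\pi^*M)$$
send $\xi$ to the class of the pulled back torsor.

\begin{lemma}\label{nolift}
For $\xi$ outside a meagre subset of $\V$, we have $r_\Gamma(\xi)\ne0$ for every $\Gamma$ other than the zero section.
\end{lemma}

\begin{proof}
Each such $r_\Gamma$ is surjective. Indeed, the image $\mathscr G$ of $I\otimes\pi^*M\to f_*f^*\pi^*M$ has finite colength, so $H^1(U,\mathscr G)$ surjects onto the target of $r_\Gamma$. A class in $H^1(U,\mathscr G)$ is represented by a section over $U_0\cap U_1$, and this section lifts to $\V$ because $U_0\cap U_1$ is Stein.

The curves $\Gamma$ are algebraic in the projective completion of $U$. They are therefore parametrized by countably many smooth locally closed subvarieties $T$ of its Hilbert scheme, over each of which there is a simultaneous normalization. Fix $T$, let $\gamma$ be the genus of $\widetilde\Gamma$, and let $m\ge1$ be its degree over $C$. The targets of the maps $r_\Gamma$ form a vector bundle $R$ on $T$, of rank $\gamma-1+m$.

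A non-zero tangent vector to $T$ gives a section of $f^*T_U/T_{\widetilde\Gamma}$ which is non-zero at the generic point. Modulo torsion, this sheaf is a line bundle of degree at most
$$2\gamma-2-K_U\cdot\Gamma=2\gamma-2-m(2g-4)\le2\gamma-4.$$
By Riemann--Roch and Clifford's theorem, $\dim T\le\gamma-1<\rk R$.

Each $\xi$ defines a holomorphic section of $R$, which depends continuously and linearly on $\xi$. Cover $T$ by countably many compact sets $T'$, each having an open neighbourhood $T''$ on which $R$ is generated by a finite-dimensional subspace $V'\subset\V$. The set $\mathscr B$ of those $\xi$ whose section vanishes somewhere on $T'$ is closed. For any $\xi_0\in\V$, the set
$$\{(\xi,\Gamma)\in(\xi_0+V')\times T''\mid r_\Gamma(\xi)=0\}$$
is a manifold of dimension $\dim V'+\dim T-\rk R<\dim V'$. So $\mathscr B$ meets $\xi_0+V'$ in a set of measure zero, and $\mathscr B$ has empty interior. Taking the union over all $T$ and $T'$ proves the lemma.
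\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
By Baire's theorem, there is a $\xi$ satisfying the conclusions of Lemmas \ref{amplenormal} and \ref{nolift}. Let $\Gamma'\subset X_\xi$ be a compact irreducible curve. The fibres of $X_\xi\to U$ are affine lines, so the image of $\Gamma'$ is a curve $\Gamma\subset U$.

The torsor has a section over the normalization of $\Gamma'$. By the trace map, pullback on $H^1$ under a cover is injective, so $r_\Gamma(\xi)=0$. Hence $\Gamma$ is the zero section, and $\Gamma'$ lies in the total space of $M$. As $M$ has negative degree, $\Gamma'=C$.
\end{proof}

\end{document}
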